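# Optimal learning of the breakdown of tame effective theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** The moduli space of an effective field theory splits into regions according to which heavy state sets the cutoff. Lanza argued that tameness makes this partition finite, and reconstructed it in examples by supervised learning. In this work we determine how much data the reconstruction requires, for every partition definable in any o-minimal structure and with no knowledge of the mass formulas. Firstly, we prove that a polynomial support vector machine trained on $N$ random points has error $N^{-1+o(1)}$, whatever the number $n$ of moduli. The exponent is optimal, while a nearest neighbor rule with a fixed number of neighbors has error at least of order $N^{-1/n}$. Secondly, we construct a single algorithm that chooses its own $N$ points and whose error decays faster than every power of $N$, even in the presence of cusps and exponentially thin regions. This too is optimal: no prescribed superpolynomial rate can be attained on all tame partitions.

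## 1 Introduction

An effective field theory stops being valid at the mass of the lightest state that it omits. When the theory has moduli, the identity of that state changes from point to point. Near an infinite-distance boundary, for instance, the towers predicted by the Distance Conjecture [1] compete with one another, and the winner depends on the direction of approach.

Building on the Tameness Conjecture [2] and on [3], Lanza [4] studied the resulting partition of the moduli space through two questions:

- Do finitely many types of states suffice to determine the cutoff?
- What is the minimal information from which the partition can be reconstructed?

The first was answered by assuming that the cutoff is a polynomially tamed function. For the second, [4] applied the $k$-nearest neighbor algorithm and a linear support vector machine to synthetic data. No error bound was derived, and curved decision boundaries were left to future work on nonlinear machines. Our main goal is a sharp answer to the second question.

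From the top-down viewpoint, we show that each region of a tame partition is, to resolution $\delta$, the positivity set of one polynomial of degree $\delta^{-o(1)}$ (Theorem 1). We also observe that for Hodge-theoretic spectra the finiteness of the partition needs no tameness assumption on the cutoff.

From the bottom-up viewpoint, we find the number of measurements needed to misclassify at most a fraction $\epsilon$ of an $n$-dimensional moduli space:

| Method | Partitions covered | Measurements |
|---|---|---|
| $k$-nearest neighbors [4], fixed $k$ | any with a smooth piece of wall | at least of order $\epsilon^{-n}$ (Appendix A) |
| ReLU networks [7] | cell boundaries with bounded $C^m$ extensions | $\epsilon^{-1-(n-1)/m-o(1)}$ |
| Theorem 2, random points | all tame partitions | $\epsilon^{-1-o(1)}$ |
| Theorem 3, chosen points | all tame partitions | $\epsilon^{-o(1)}$ |

Theorem 3 is the principal result. To our knowledge, no such bound was previously available for general definable sets.

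Section 2 fixes the setting, reviews earlier work and collects the tools. Section 3 contains the theorems and their proofs, and Section 4 applies them to the models of [4]. Appendix A proves the lower bounds.

## 2 Breakdown partitions in tame effective theories

### 2.1 The learning problem, and the limitations of known results

Consider a near-boundary patch with axions $0<a^\alpha<1$ and saxions $s^i>1$. The coordinates $x=(a^\alpha,1/s^i)$ identify the entire non-compact patch with $X=(0,1)^n$. Lebesgue measure on $X$, denoted by $\mathrm{vol}$, is the Poincaré measure $\prod da\prod ds/s^2$. The Weil–Petersson measure of a Calabi–Yau moduli space is bounded by a multiple of it near a normal crossing boundary [12].

Let $f(x)$ be the type of the lightest omitted state at $x$, with ties broken by a fixed ordering. We call $f$ a **tame partition** if it takes finitely many values and its regions $U_t=f^{-1}(t)$ are all definable in some o-minimal expansion of the real field. Any finite list of polynomially tamed masses defines a tame partition.

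A **measurement** at $x$ returns the type $f(x)$ and nothing else. The learner knows $n$. It does not know the structure, the masses or the number of types.

Distances are taken in the maximum norm, and $B(x,\rho)$ is the closed ball. The **wall** is
$$W=\bigcup_t\partial U_t ,$$
with boundaries taken in $\mathbb R^n$. It is compact and definable, contains $\partial X$, and has dimension at most $n-1$. We write $W_\delta$ for its closed $\delta$-neighborhood. Constants $c,C>0$ may change from line to line. They never depend on $N$ or on a resolution parameter.

**Random data.** A fixed definable family of classifiers has finite Vapnik–Chervonenkis (VC) dimension. This was applied to quantum gravity in [5] and to general neural architectures in [6]. It lets a learner compete with the best member of a family chosen in advance, but does not say how well that family approximates $f$. The class of all tame partitions has infinite VC dimension.

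The closest result to Theorem 2 is due to Kinn and Petersen [7]. They obtain the rate $N^{-m/(m+n-1)+o(1)}$ for uniformly distributed data, provided the functions bounding the cells have bounded $C^m$ extensions. Tameness does not imply this hypothesis, which fails for $m\ge2$ already in the toy model of [4] (see Section 4).

**Chosen data.** Fast rates are known when the wall is the graph of one smooth function [8, 9]. For general shapes there is no gain in the worst case, since finding an island of volume $\epsilon$ takes of order $1/\epsilon$ measurements; see [10] for the recent worst-case theory. We therefore follow [11] in fixing the target and letting $\epsilon\to0$. Constants must then depend on $f$, and the learner cannot certify its own accuracy.

### 2.2 Tools from tame geometry

We use the following facts from [13].

- Definable functions are $C^1$ outside a definable set of lower dimension.
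- Choices from nonempty definable sets can be made definably in the parameters.
- In a definable family, the number of connected components is uniformly bounded, and the relation of lying in the same component is definable.

We also need the Yomdin–Gromov parametrization theorem, in the form of Pila and Wilkie [14]. For every $r$, a definable set $S\subset[0,1]^n$ of dimension $k$ is the union of the images of finitely many $C^r$ maps $(0,1)^k\to S$ whose derivatives up to order $r$ are bounded by a constant depending only on $r$. If $S$ is semialgebraic and the degrees of its defining polynomials sum to $\beta$, then $C_{n,r}\beta^{c_n}$ maps suffice [15, Theorem 1].

Call a polynomial map $P:[0,1]^n\to\mathbb R^n$ of degree at most $d$ a **$d$-sheet**. Its image may have any dimension. The following consequence of parametrization is standard; compare [16].

**Lemma 1.** *Let $S\subset[0,1]^n$ be definable, $d\ge1$ and $0<\delta\le1$. There are at most $C\delta^{-n/d}$ $d$-sheets whose union is within Hausdorff distance $\delta$ of $S$. For semialgebraic $S$ one may take $C=C_{n,d}\beta^{c_n}$. Moreover,*
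$$\mathrm{vol}(W_\delta)\le C\delta .\tag{2.1}$$

*Proof.* Parametrize $S$ with $r=d$ and cut each domain into cubes of side about $c\delta^{1/d}$. On each cube replace the map by its Taylor polynomial of degree $d-1$, which changes it by at most $\delta$. Rescale the cube to unit size and add $n-k$ dummy variables. For (2.1), a $C^1$ parametrization covers $W$ by $C\delta^{-(n-1)}$ balls of radius $\delta$. ∎

## 3 Reconstructing the partition at the optimal rates

### 3.1 Top-down viewpoint: a polynomial slicing of the moduli space

**Finitely many types.** Tameness of each mass does not by itself make the partition finite. Consider
$$M_{p,q}^2=s\,(p-\sqrt2\,q)^2+q^2/s,\qquad (p,q)\in\mathbb Z^2\setminus\{0\}.$$
Each of these functions diverges as $s\to\infty$. The quadratic form has determinant one, so its minimum never exceeds Hermite's constant $2/\sqrt3$. Hence infinitely many states take turns at being the lightest.

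In [4] this is excluded by the assumption on the cutoff. In Hodge theory it is excluded by a short corollary of the work of Bakker, Klingler and Tsimerman [17]. Take a polarized integral variation of Hodge structure with unipotent monodromies over a punctured polydisc, with coordinates $e^{2\pi i(a^j+is^j)}$. Let $\|q\|_x$ be the Hodge norm of a charge $q$, and let $\lambda(x)$ be its minimum over nonzero charges.

**Proposition.** *For each $\kappa$, only finitely many charges satisfy $\|q\|_x\le\kappa\lambda(x)$ at some $x\in X$.*

*Proof.* By [17, Theorem 1.5 and its proof], $X$ is a finite union of sets on each of which there is a constant rational basis $u_i$ with $\prod_i\|u_i\|_x^2\le C\det\langle u_i,u_j\rangle_x$. Rescale the $u_i$ to be integral. The Gram matrix of the vectors $u_i/\|u_i\|_x$ has fixed trace and determinant at least $1/C$, so its eigenvalues exceed some $c>0$. For $q=\sum q_iu_i$ this gives
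$$\|q\|_x^2\ge c\sum_i q_i^2\|u_i\|_x^2\ge c\,\lambda(x)^2\sum_i q_i^2 .$$
Thus $\sum q_i^2\le\kappa^2/c$, which leaves finitely many lattice points. ∎

Suppose that all charged states obey $M_q\ge c\|q\|$ and that the lightest one obeys $M\le C\lambda$. Then only finitely many charges are ever the lightest. If $M_q\propto\|q\|$ on the whole lattice, the partition is tame with no further assumption, because the Hodge norm is definable [17, 3].

**One polynomial per type.** From now on $f$ is an arbitrary tame partition. Both algorithms rest on the following statement.

**Theorem 1.** *Let $U\subset X$ be definable and $\eta>0$. For every $0<\delta\le\frac12$ there is a polynomial $p$ of degree at most $C(U,\eta)\,\delta^{-\eta}$ that is positive on $U$ and negative at every $x\in X$ with $\mathrm{dist}(x,U)\ge\delta$.*

In particular, for $U=U_t$ the sign of $p$ decides whether $f(x)=t$ at every point of $X\setminus W_\delta$.

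The proof merges the sheets of Lemma 1 using Newman's rational approximation [18]. The use of rational functions to merge sign conditions is due to Beigel, Reingold and Spielman [19].

*Proof.* We may assume $U\neq\varnothing$. Fix $d>n/\eta$.

*Step 1: a margin that is uniform over sheets.* Let $Z$ be the compact semialgebraic set of triples $(x,P,\theta)$, where $x\in[0,1]^n$, $P$ is a $d$-sheet with image in $[-1,2]^n$, and $\theta\in[0,1]$. The function
$$g(x,P,\theta)=\max\{\mathrm{dist}(x,\mathrm{im}\,P)-\theta,\,0\}$$
is continuous and semialgebraic on $Z$. Its zero set is closed, so by [20, Theorem 2.7.2] it has the form $\bigcup_k\bigcap_l\{q_{kl}\ge0\}$ for finitely many polynomials $q_{kl}$. Normalize them so that $|q_{kl}|\le\frac12$ on $Z$.

The continuous semialgebraic function $\max\{-\max_k\min_l q_{kl},0\}$ has the same zeros as $g$. The Łojasiewicz inequality [20, Corollary 2.6.7] therefore gives $c\in(0,1]$ and $L\ge1$ with
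$$\max_k\min_l q_{kl}\le-c\,g^L\qquad\text{wherever } g>0.\tag{3.1}$$
All these data depend only on $n$ and $d$.

Set $\theta=\delta/4$ and $2\gamma=c(\delta/2)^L$. Approximate $U$ to distance $\theta$ by sheets $P_1,\dots,P_J$, where $J\le C\delta^{-n/d}$, and put $y_{jkl}(x)=q_{kl}(x,P_j,\theta)+\gamma\in[-1,1]$. Then:

- If $x\in U$, there is a pair $(j,k)$ with $y_{jkl}(x)\ge\gamma$ for all $l$.
- If $\mathrm{dist}(x,U)\ge\delta$, then $g(x,P_j,\theta)\ge\delta/2$ for all $j$. By (3.1), every pair $(j,k)$ has an $l$ with $y_{jkl}(x)\le-\gamma$.

*Step 2: a rational step function.* Let $I=\lceil\log_2(1/\gamma)\rceil$ and
$$\nu(y)=\prod_{i=0}^{I}(y+2^{-i}),\qquad \chi(y)=\frac{\nu(y)^{2m}}{\nu(y)^{2m}+\nu(-y)^{2m}} .$$
The denominator is positive on $\mathbb R$, and $0\le\chi\le1$. For $y\in[\gamma,1]$, every factor of $|\nu(-y)/\nu(y)|$ is at most one, and a factor with $2^{-i}\le y\le2^{1-i}$ is at most $1/3$. Hence $\chi\ge1-9^{-m}$ on $[\gamma,1]$ and $\chi\le9^{-m}$ on $[-1,-\gamma]$.

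*Step 3: merging.* For a suitable $m\le C\log(1/\delta)$, the function
$$R(x)=\sum_{j,k}\prod_l\chi\big(y_{jkl}(x)\big)-\tfrac12$$
is positive in the first case of Step 1 and negative in the second. Multiplying by all the denominators gives a polynomial with the same signs. Its degree is at most
$$CJmI\le C\delta^{-n/d}\log^2(1/\delta)\le C\delta^{-\eta}.\qquad∎$$

### 3.2 Bottom-up viewpoint I: random data and polynomial support vector machines

**The data.** We are given $N$ pairs $(x_i,f(x_i))$, with the $x_i$ drawn independently from an unknown probability measure $\mu$ on $X$. We assume only that
$$\mu(W_\delta)\le C\delta^\alpha\quad\text{for some }0<\alpha\le1.\tag{3.2}$$
By (2.1) and Hölder's inequality, this holds whenever $\mu$ has a density in $L^p$ with $p>1$. It thus covers the Weil–Petersson measure, as well as uniform sampling of a box of saxions.

**The algorithm.** For each observed type $t$, find the least degree $D_t$ at which a polynomial strictly separates the points of type $t$ from the other data points. Let $p_t$ be any such polynomial, positive on type $t$. One may take the hard-margin support vector machine with kernel $(1+x\cdot y)^{D_t}$. The prediction is $\hat f(x)=\arg\max_t p_t(x)$.

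**Theorem 2.** *For every tame partition, every $\mu$ obeying (3.2) and every $\eta>0$,*
$$\mathbb E\,\mu\{\hat f\ne f\}\le C\,N^{-1+\eta}.$$

*Proof.* Let $N\geq2$ and $\delta=N^{-2/\alpha}$. With probability at least $1-C/N$, no data point lies in $W_\delta$. In that case Theorem 1 gives $D_t\le D:=\lceil CN^{\eta/(2n)}\rceil$ for all $t$. For unobserved types set $p_t=-1$.

Polynomials of degree at most $D$ form a vector space of dimension $K=\binom{n+D}{n}\le CN^{\eta/2}$. For fixed $t$, the sets $\{p>0\}\triangle U_t$ therefore have VC dimension at most $K$. By the $\epsilon$-net theorem [21], with probability at least $1-1/N$ every such set that contains no data point has measure at most $CK\log N/N$.

This applies to each of the finitely many sets $\{p_t>0\}\triangle U_t$. Outside their union only the polynomial of the true type is positive, so $\hat f=f$ there. ∎

Appendix A shows that no algorithm using random data attains error $o(1/N)$ on all tame partitions.

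### 3.3 Bottom-up viewpoint II: choosing where to measure

Synthetic data can be generated at any point of the moduli space. This freedom changes the answer qualitatively.

**Theorem 3.** *There is a randomized algorithm, depending only on $n$, that makes at most $N$ adaptively chosen measurements and returns $\hat f$ such that, for every tame partition $f$ and every $A>0$,*
$$\mathbb E\,\mathrm{vol}\{\hat f\ne f\}\le C(f,A)\,N^{-A}.$$

By Hölder's inequality, the same then holds for any measure with a density in $L^p$, $p>1$.

The difficulty lies in the thin parts of the regions. A candidate partition may miss the tip of a cusp of volume $\epsilon$, and random sampling needs $1/\epsilon$ points to notice. We will instead test the wall of the candidate at a few points. Two geometric lemmas show that this is enough.

**Sheets that follow the wall.** Let $\mathcal N_m=\{0,\frac1m,\dots,1\}^n$. For given $d$ and $m_0$, and for $\theta>0$, define
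$$G_\theta=\bigcup\big\{\mathrm{im}\,P:\ P\text{ is a }d\text{-sheet with }P(\mathcal N_{m_0})\subset W_\theta\big\}.\tag{3.3}$$
These sets form an increasing definable family. Constant sheets show that $W_\theta\subset G_\theta$. Translating sheets shows that the $\theta'$-neighborhood of $G_\theta$ lies in $G_{\theta+\theta'}$. If $m_0\ge d$, the values on $\mathcal N_{m_0}$ bound the coefficients of $P$. Hence $G_\theta$ is compact and
$$G_\theta=\bigcap_{\theta'>\theta}G_{\theta'} .\tag{3.4}$$

A sheet in (3.3) may leave the wall between the nodes. Nevertheless, all such sheets together fill little volume. The Jacobian argument below is adapted from the proof of the polynomial Wolff axioms by Katz and Rogers [22].

**Lemma 2.** *For every $d$ there is a power of two $m_0\geq d$ such that $\mathrm{vol}(G_\theta)\le C\theta$ for all $0<\theta\le1$.*

*Proof.* The sets $P^{-1}(W_\theta)\subset[0,1]^n$ form a definable family. They therefore meet every axis-parallel line in at most $b$ intervals, with $b$ independent of $P$ and $\theta$. On an interval, the uniform measure on $\{0,\frac1m,\dots,1\}$ differs from length by at most $2/m$. Exchanging the two measures one coordinate at a time, we see that the volume of $P^{-1}(W_\theta)$ differs by at most $2nb/m$ from the fraction of $\mathcal N_m$ that it contains. Choose $m_0\ge\max(d,4nb)$. Then every sheet in (3.3) has $\mathrm{vol}\,P^{-1}(W_\theta)\ge\frac12$.

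For $x\in G_\theta$ choose, definably in $(x,\theta)$, such a sheet $P$ and a point $\sigma_0\in[0,1]^n$ with $P(\sigma_0)=x$. Extend $P$ as a polynomial and put
$$\Phi_\sigma(x)=P(\sigma_0+\sigma),\qquad\sigma\in[-1,1]^n .$$
This is a polynomial of degree at most $d$ in $\sigma$, with coefficients definable in $x$, and $\Phi_0(x)=x$. The set $E_x=\{\sigma:\Phi_\sigma(x)\in W_\theta\}$ has volume at least $\frac12$.

The coefficients are $C^1$ in $x$ on an open subset of $G_\theta$ of full measure. There the Jacobian $\mathcal J(x,\sigma)=\det D_x\Phi_\sigma(x)$ is a polynomial in $\sigma$ of degree at most $nd$, and $\mathcal J(x,0)=1$. By the multivariate Remez inequality [23], the maximum of such a polynomial on $[-1,1]^n$ is at most $C_{n,d}$ times its supremum on any subset of volume $\frac14$. Hence $|\mathcal J(x,\cdot)|\ge c$ outside a set of volume at most $\frac14$, and
$$\int_{E_x}|\mathcal J(x,\sigma)|\,d\sigma\ge c/4 .$$

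A point with $\mathcal J\neq0$ is isolated in its fiber under $\Phi_\sigma$. The fibers form a definable family, so each has at most $b'$ isolated points, with $b'$ independent of $\sigma$ and $\theta$. Fubini's theorem and the area formula give
$$\frac c4\,\mathrm{vol}(G_\theta)\le\int_{[-1,1]^n}d\sigma\int_{\Phi_\sigma^{-1}(W_\theta)}|\mathcal J|\,dx\le2^nb'\,\mathrm{vol}(W_\theta).$$
Now use (2.1). ∎

Fix this $m_0$, and write $O_\theta=X\setminus G_\theta$. These open sets grow as $\theta$ decreases. The next lemma says that new components eventually stop appearing.

**Lemma 3.** *There are $\theta_0>0$ and $m_1$ such that, for $0<\theta<\theta_0$ and $m\ge m_1$, every connected component of $O_\theta$ contains a point of $\mathcal N_m$.*

*Proof.* For $\theta<1$ and a component $Y$ of $O_\theta$, let
$$h(Y)=\sup\{\theta'<1:\ Y\cap O_{\theta'}\ne\varnothing\}.$$
By (3.4), $h(Y)>\theta$. The set $H\subset(0,1]$ of all these values, as $\theta$ and $Y$ vary, is definable.

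Choose a rational $\theta'$ with $\theta<\theta'<h(Y)$. Then $Y\cap O_{\theta'}$ is a finite union of components of $O_{\theta'}$, and one of them has the same value of $h$ as $Y$. So $H$ is countable. By o-minimality it is finite.

Take $0<\theta_0<\min H$. For $\theta<\theta_0$, every component of $O_\theta$ meets $O_{\theta_0}$ and so contains one of its components. These are open and finite in number, so all of them contain a cube of side $1/m_1$ for some $m_1$. ∎

**The test.** Fix a type $t$, a degree $d$ and a resolution $\rho<1$. Write $U=U_t$ and $\delta=\rho^2$. The measurements are made on the randomly shifted grid
$$\Gamma=[0,1]^n\cap\delta(\mathbb Z^n+\omega),\qquad\omega\text{ uniform in }[0,1]^n ,$$
which almost surely lies in $X$.

Let $p$ be a candidate polynomial of degree at most $D$, where $2nD^2\rho\le1$. Define $S_\pm$ as the set of $x\in[0,1]^n$ such that $B(x,\rho)\cap[0,1]^n$ contains a closed axis-parallel cube of side $\delta$ on which $\pm p\ge0$. Such a cube contains a point of $\Gamma$, which we call a **$\pm$ witness** of $x$.

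The sets $S_\pm$ are closed, and they cover $[0,1]^n$. To see the latter, take a cube of side $\rho$ in $B(x,\rho)\cap[0,1]^n$, and let $y$ maximize $|p|$ on it. Markov's inequality bounds each partial derivative there by $2D^2|p(y)|/\rho$. On a subcube of side $\delta$ containing $y$ we thus have $|p-p(y)|\le2nD^2\rho\,|p(y)|\le|p(y)|$, so $p$ does not change sign.

The set $\Sigma=S_+\cap S_-$ plays the role of the wall of the candidate. It is defined by a formula in which the numbers of variables and of polynomials depend only on $n$. Effective quantifier elimination [24, Chapter 14] therefore describes it with $\beta\le(D+2)^{c_n}$. By Lemma 1 it is within Hausdorff distance $\rho$ of
$$J\le C(D+2)^{C}\rho^{-n/d}\tag{3.5}$$
$d$-sheets, with $C$ independent of $p$. If $\Sigma$ is empty we take no sheets.

Let $m\ge1$ be the least power of two exceeding $\log(1/\rho)$. The test has two parts.

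1. For each $z\in\mathcal N_m$, choose a sign with $z\in S_\pm$ and measure one $\pm$ witness of $z$.
2. For each of the $J$ sheets $P$ and each $\sigma\in\mathcal N_m$, choose $x\in\Sigma$ within $\rho$ of $P(\sigma)$. Measure one witness of $x$ of each sign.

The candidate **passes** if all measured $+$ witnesses lie in $U$ and no measured $-$ witness does. The test costs at most $(m+1)^n(2J+1)$ measurements.

**Lemma 4.** *For all $\rho$ below a threshold depending only on $f$ and $d$, every candidate that passes satisfies $X\cap(S_+\triangle U)\subset G_{3\rho}$.*

*Proof.* Take $\rho$ so small that $m\ge\max(m_0,m_1)$ and $3\rho<\theta_0$. In part 2 of the test, the two witnesses lie in $B(P(\sigma),2\rho)$ and exactly one of them is in $U$. The segment joining them meets $W$, so $P(\sigma)\in W_{2\rho}$. Since $\mathcal N_{m_0}\subset\mathcal N_m$, every tested sheet lies in $G_{2\rho}$. Hence $\Sigma\subset G_{3\rho}$.

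Let $Y$ be a component of $O_{3\rho}$. It is connected, is covered by the closed sets $S_\pm$, and avoids their intersection. So it lies in one of them and avoids the other. It also avoids $W$, so it lies either inside or outside $U$.

By Lemma 3, $Y$ contains some $z\in\mathcal N_m$. The ball $B(z,\rho)$ avoids $W$, so $z$ has the same type as its witness. Part 1 of the test now shows that $Y\subset S_+$ exactly when $Y\subset U$. ∎

**Finding a candidate that passes.** Every failed test supplies a counterexample. We exploit these by a cutting-plane method, in the manner of Maass and Turán [25]. Recall that a finite set $V\subset\mathbb R^K$ has a *centerpoint*: a point such that every closed half-space containing it contains at least $|V|/(K+1)$ points of $V$ [26].

For $D=0,1,2,\dots$, as long as $2nD^2\rho\le1$, set $K=\binom{n+D}{n}$ and proceed as follows.

1. Form a list $V$ with one polynomial of degree at most $D$ for each strict sign pattern on $\Gamma$ that such polynomials realize.
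2. Test a centerpoint $p$ of $V$. If it passes, stop and return $S_+$.
3. Otherwise some $\pm$ witness $y$ had the wrong type. Delete from $V$ all $q$ with $\pm q(y)\ge0$. Repeat step 2 if $V$ is nonempty, and move to the next $D$ if it is empty.

**Lemma 5.** *Fix $d$. For sufficiently small $\rho$, with probability at least $1-C\rho^2$, this procedure finds a candidate that passes within $\rho^{-2n/d}$ measurements.*

*Proof.* The expected number of grid points in $W_{\delta^{n+1}}$ is at most $\delta^{-n}\mathrm{vol}(W_{\delta^{n+1}})\le C\rho^2$. Assume there are none. By Theorem 1, for every $\eta>0$ the true sign pattern on $\Gamma$ is realized at some degree $D_*\le C_\eta\rho^{-\eta}$. For small $\rho$ this degree is within the allowed range.

The sign patterns correspond to the regions cut out by $|\Gamma|$ hyperplanes in $\mathbb R^K$, so initially $|V|\le(|\Gamma|+1)^K$. The half-space deleted in step 3 contains $p$, because $\pm p(y)\geq 0$ by the definition of a witness. Each failure therefore removes at least a fraction $1/(K+1)$ of the list. Each degree thus takes at most $1+K(K+1)\log(|\Gamma|+1)$ tests.

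The true pattern is never deleted, so some candidate passes at or before degree $D_*$. By (3.5), the total number of measurements is at most
$$C(D_*+2)^{C}\,\log^{n+1}(1/\rho)\,\rho^{-n/d}.$$
With $\eta$ chosen small enough, this is below $\rho^{-2n/d}$ for small $\rho$. ∎

**Proof of Theorem 3.** It remains to discover the types and to select $d$. For the selection we use pairwise comparisons, an idea taken from [11]. Let $k=\lceil\log N\rceil$.

First measure $\lfloor\sqrt N\rfloor$ uniformly random points and keep the first $k$ distinct types found. For large $N$, this includes every type of positive volume, except with probability $Ce^{-c\sqrt N}$.

Next, for each retained type and each $d\le k$, run the procedure above with $\rho_d=N^{-d/(4n)}$. If no candidate passes within $\sqrt N=\rho_d^{-2n/d}$ measurements, return the empty set. Let $\hat f_d(x)$ be the first type whose returned set contains $x$, or a default type if there is none. Put $\epsilon_d=\mathrm{vol}\{\hat f_d\ne f\}$. For every fixed $d$, Lemmas 2, 4 and 5 give
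$$\mathbb E\,\epsilon_d\le C(f,d)\,N^{-d/(4n)}\tag{3.6}$$
for large $N$.

Finally, for each pair $d,d'$ such that $\Delta_{dd'}=\{\hat f_d\ne\hat f_{d'}\}$ has positive volume, measure $\lfloor\sqrt N\rfloor$ uniform points of $\Delta_{dd'}$. Say that $d$ *loses* to $d'$ if $\hat f_d$ is wrong on at least half of them. At least one member of each such pair loses. Let $w_d$ be the largest $\mathrm{vol}\,\Delta_{dd'}$ over the $d'$ to which $d$ loses, or zero if there are none. Output $\hat f_{\hat d}$, where $\hat d$ minimizes $w_d$.

By Hoeffding's inequality, except with probability $k^2e^{-c\sqrt N}$, every loser is wrong on at least a quarter of the corresponding $\Delta_{dd'}$. Then $w_d\le4\epsilon_d$ for all $d$, and so
$$\epsilon_{\hat d}\le\epsilon_d+\mathrm{vol}\,\Delta_{d\hat d}\le\epsilon_d+\max(w_d,w_{\hat d})\le5\epsilon_d .$$
Apply (3.6) with a fixed $d\ge4nA$. The total number of measurements is at most $(2k^2+1)\sqrt N$, which is below $N$ for large $N$. For the finitely many other $N$ the output may be arbitrary. ∎

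The theorem also tolerates noise. Suppose that each measurement is independently correct with probability at least $2/3$. Repeating it $\lceil N^{1/4}\rceil$ times and taking the majority stays within the budget for large $N$, and adds a failure probability of at most $Ne^{-cN^{1/4}}$.

## 4 Concrete examples: cusps and the toroidal orbifold

**Cusps at infinity.** The toy model of [4] has masses $1/s^1$, $(s^2/s^1)^4$ and $1/s^2$. In the coordinates $x_i=1/s^i$ its walls are $x_1=x_2$ and $x_1=x_2^{4/3}$. Near the infinite-distance point $x=0$, the second wall is not a graph with bounded second derivative over either axis. Applied in these coordinates, [7] therefore gives at best $N^{-1/2+o(1)}$. Theorem 2 gives $N^{-1+o(1)}$.

Instanton terms can produce much thinner regions. For instance, with
$$M_1^2=\frac{1+e^{-2s}}{s},\qquad M_2^2=\frac{1+(a-\frac12)^2}{s},$$
the second state is the lighter one only in the horn $|a-\frac12|<e^{-s}$. Theorems 2 and 3 apply without modification.

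**The orbifold.** For Type IIB string theory on $T^6/(\mathbb Z_2\times\mathbb Z_2')$, the candidate states listed in [4] are Kaluza–Klein modes, winding modes and wrapped branes. Their masses are finitely many monomials in seven saxions, so the partition is tame. It was reconstructed in [4] on two-dimensional slices. On the full saxion space, a nearest neighbor rule with fixed $k$ needs at least of order $\epsilon^{-7}$ uniform points, whereas $\epsilon^{-o(1)}$ chosen points suffice.

These walls are flat in the variables $\log s^i$, but this is lost once axions are included. Let the first torus have complex structure $\tau=a+is$, with $0<a<1$ and $s>\frac12$, and work in a regime where its Kaluza–Klein modes are the lightest states. Up to a common factor their masses are $|p+q\tau|$. If $|q|\ge2$, then $|p+q\tau|\ge2s>1$. If $q=1$ and $p\ne0,-1$, then $|p+\tau|\ge|p+a|>1$. The competing masses are thus
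$$1,\qquad|\tau|,\qquad|\tau-1| .$$

One wall is the arc $\log s=\frac12\log(1-a^2)$, with $0<a<\frac12$. It is strictly curved in $(a,\log s)$, although all three squared masses are monomially tamed. A machine using a fixed number of straight boundaries in these variables therefore has an error bounded away from zero. In the coordinates $x=(a,1/(2s))$ the partition is semialgebraic, and Theorems 2 and 3 apply.

## 5 Conclusions

We have determined how much information is needed to reconstruct the breakdown pattern of a tame effective theory. An accuracy $\epsilon$ is reached with $\epsilon^{-1-o(1)}$ random measurements, or with $\epsilon^{-o(1)}$ chosen ones. The number of moduli drops out of both exponents, and no regularity beyond tameness is assumed.

The results have three limitations. The constants depend on the partition, and we have not estimated them. Theorem 3 counts measurements rather than running time, and its list of candidates is very large. Finally, the optimality of Theorem 3 refers to all o-minimal structures together. Whether a definite rate such as $e^{-N^c}$ is attainable within $\mathbb R_{\mathrm{an,exp}}$ remains open.

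## Appendix A. Optimality of the rates

Throughout this appendix, errors are measured by $\mathrm{vol}$ and random data are uniform on $X$.

**Theorem 4.**

*(a) If a smooth piece of wall separates two types, the $k$-nearest neighbor rule with fixed $k$ has expected error at least $cN^{-1/n}$ for large $N$.*

*(b) For every algorithm using $N$ random points, there is a tame partition on which its expected error exceeds $c/N$ for infinitely many $N$.*

*(c) Let $n\ge2$, and let $\epsilon_N>0$ decay faster than every power of $N$. For every randomized algorithm using $N$ chosen points, there is a tame partition with two types on which, for infinitely many $N$, the error exceeds $\epsilon_N$ with probability greater than $\frac12$.*

*Proof of (a).* Put $r=N^{-1/n}$. The points within Euclidean distance $r$ of a compact portion of the smooth piece fill a volume of at least $cr$. Around any such point, the Euclidean ball of radius $2r$ has volume of order $1/N$, and a fixed fraction of it lies beyond the wall. With probability bounded below in terms of $n$ and $k$, this ball contains exactly $k$ data points, all beyond the wall. The point is then misclassified. ∎

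*Proof of (b).* Consider the partitions with wall $x_1=\xi$, where $\xi$ is uniform in $(0,1)$. The first coordinates of the data cut $(0,1)$ into $N+1$ gaps. Given the labeled data, $\xi$ is uniform in one gap. With probability at least $\frac12$, that gap has length at least $1/(2N+2)$.

A given output has error at most $1/(8N+8)$ only for $\xi$ in a set of diameter at most $1/(4N+4)$. So the error exceeds $1/(8N+8)$ with probability at least $\frac14$, on average over $\xi$. By the reverse Fatou lemma, there is a fixed $\xi$ for which the upper limit of this probability is at least $\frac14$. ∎

*Proof of (c).* We use a theorem of Rolin, Speissegger and Wilkie [27]: every $g\in C^\infty[0,1]$ is a sum of two smooth functions, each definable in some o-minimal structure.

For smooth $g$ with $|g|<\frac12$, let $f_g$ be the partition with wall $x_2=\frac12+g(x_1)$. Then $\mathrm{vol}\{f_g\ne f_{g'}\}=\|g-g'\|_{L^1}$. Let $L_j$ be the set of such $g$ for which, for all $N\ge j$, the algorithm has error at most $\epsilon_N$ with probability at least $\frac12$.

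Once its random choices are fixed, the algorithm has at most $2^N$ possible outputs on these partitions. No output is within $\epsilon_N$ of two partitions that are more than $2\epsilon_N$ apart. Averaging over the random choices shows that a subset of $L_j$ with mutual distances above $2\epsilon_N$ has at most $2^{N+1}$ elements. Thus, for $N\ge j$, the set $L_j$ is covered by $2^{N+1}$ closed $L^1$ balls of radius $2\epsilon_N$.

Suppose that (c) fails. Then every smooth $g$ with $|g|<\frac12$ that is definable in some o-minimal structure lies in some $L_j$. By [27],
$$C^\infty[0,1]=\bigcup_{i,j\ge1}i\,(L_j+L_j).$$
By Baire's theorem, the closure of one of these sets contains a neighborhood $\{g_0+h:\|h\|_{C^r}\le c\}$. For all $N\ge j$, this neighborhood is covered by $2^{2N+2}$ closed $L^1$ balls of radius $4i\epsilon_N$.

Now take $\ell=8(2N+3)$ disjoint smooth bumps of width $1/\ell$ and height $c'\ell^{-r}$. For small $c'$, every sum of distinct bumps has $C^r$ norm at most $c$. The Gilbert–Varshamov bound provides $2^{\ell/8}=2^{2N+3}$ such sums, any two of which differ in at least $\ell/8$ bumps. Their mutual $L^1$ distances are at least $c''\ell^{-r}$. After adding $g_0$, two of them lie in the same ball, so
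$$8i\,\epsilon_N\ge c''(16N+24)^{-r}\qquad\text{for all }N\ge j .$$
This contradicts the decay of $\epsilon_N$. ∎
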